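\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\To}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The projectivity constant of free Banach lattices]{On the projectivity constant of Banach lattices of the form $FBL[E]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $FBL[E]$ is $\lambda$-projective for some $\lambda<2$, then the canonical embedding of $E$ into $FBL[E]$ factors through an $\ell_1$-sum of finite-dimensional spaces, with constant arbitrarily close to $\lambda/(2-\lambda)$. Conversely, any such factorization makes $FBL[E]$ $\infty$-projective. The constant and the threshold are both optimal: there is a separable space $E$ with projectivity constant $2$ that embeds neither into an order continuous Banach lattice nor into a separable dual. For arbitrary $\lambda$, we prove that $E$ has the strong Schur and Radon--Nikod\'ym properties. These results strengthen a theorem of Avil\'es, Mart\'inez-Cervantes and Rodr\'iguez Abell\'an.
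\end{abstract}

\maketitle

\section{Introduction}

We study the Banach spaces that generate a projective free Banach lattice. Projectivity for Banach lattices goes back to B.~de Pagter and A.~W.~Wickstead \cite{dPW}. We use the quantitative terminology of A.~Avil\'es, G.~Mart\'inez-Cervantes and J.~D.~Rodr\'iguez Abell\'an \cite{AMR}. All spaces are real.

\begin{defn}
Given $\lambda>1$, a Banach lattice $P$ is \textit{$\lambda$-projective} if each lattice homomorphism $S$ from $P$ into a quotient $X/J$ of a Banach lattice by a closed ideal lifts to a lattice homomorphism $P\To X$ of norm at most $\lambda\norm{S}$. It is \textit{$1^+$-projective} if this holds for all $\lambda>1$, and \textit{$\infty$-projective} if it holds for some $\lambda$.
\end{defn}

Let $E$ be a Banach space and write $\delta_x(x^*)=x^*(x)$. Following \cite{ART}, $FBL[E]$ is the closed sublattice generated by the functions $\delta_x$ among the positively homogeneous functions on $E^*$ for which
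$$\norm{f}=\sup\Big\{\sum_{i=1}^n|f(x_i^*)| : n\in\mathbb N,\ \sup_{x\in B_E}\sum_{i=1}^n|x_i^*(x)|\le1\Big\}$$
is finite. Its elements are weak$^*$ continuous on bounded sets, and $\delta\colon x\mapsto\delta_x$ is a linear isometry. For each operator $S$ from $E$ into a Banach lattice there is a unique lattice homomorphism $\hat S$ on $FBL[E]$ with $\hat S\delta=S$, and $\|\hat S\|=\norm S$. We write $FBL(\Gamma)$ for $FBL[\ell_1(\Gamma)]$, and we define the \textit{projectivity constant}
$$\pi(E)=\inf\{\lambda>1 : FBL[E]\text{ is $\lambda$-projective}\}\in[1,\infty].$$
By the universal property, $FBL[E]$ is $\lambda$-projective exactly when each operator $S\colon E\To X/J$ has a linear lifting of norm at most $\lambda\norm S$; see \cite[Section 4]{JLTTT}.

It is known from \cite{dPW} that $\pi(\ell_1(\Gamma))=1$. The spaces with $\pi(E)=1$ are stable under $\ell_1$-sums, an instance of the stability of projectivity under free products \cite{MT}. In the other direction, \cite[Theorem 1.3]{AMR} states that $E$ has the Schur property whenever $\pi(E)<\infty$. It is deduced from a theorem on $\ell_1$-subsequences in projective lattices \cite[Theorem 1.2]{AMR}, which has recently been applied to semiprojectivity in \cite{KN}. We know of no further restriction on $E$ in the literature.

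We compare $\pi(E)$ with a factorization constant. Let $\fac(E)\in[1,\infty]$ be the infimum of $\norm A\norm B$ over all factorizations
$$E\xrightarrow{\ A\ }Z\xrightarrow{\ B\ }FBL[E],\qquad BA=\delta,$$
where $Z$ is the $\ell_1$-sum of a family of finite-dimensional spaces. Thus $\fac(E)<\infty$ means that $E$ can be embedded into such a sum in such a way that all operators from $E$ into Banach lattices extend to the sum. Our main result requires no separability or approximation hypothesis.

\begin{thm}\label{main}
Every Banach space $E$ satisfies $\pi(E)\le\fac(E)$. If $\pi(E)<2$, then
$$\fac(E)\le\frac{\pi(E)}{2-\pi(E)}.$$
In particular, if $\pi(E)<2$, then $E$ is isomorphic to a subspace of an $\ell_1$-sum of finite-dimensional spaces.
\end{thm}

At the endpoint, this says that $FBL[E]$ is $1^+$-projective if and only if $\fac(E)=1$. It is natural to expect that $FBL[E]$ is $\infty$-projective if and only if $\fac(E)<\infty$. This is false, and Theorem~\ref{main} is optimal for every value of $\pi(E)$ that it covers.

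\begin{thm}\label{sharp}
For each $\lambda>1$ there is a separable Banach space $E$ with $\pi(E)\le\lambda$ and the following properties.
\begin{enumerate}
\item If $\lambda<2$, every isomorphic embedding $j$ of $E$ into an order continuous Banach lattice satisfies $\norm j\|j^{-1}\|\ge\lambda/(2-\lambda)$. Moreover, $\pi(E)=\lambda$ and $\fac(E)=\lambda/(2-\lambda)$.
\item If $\lambda\ge2$, then $E$ embeds isomorphically neither into an order continuous Banach lattice nor into a separable dual space. Moreover, $\pi(E)\ge2$ and $\fac(E)=\infty$.
\end{enumerate}
\end{thm}

We do not have a full description of the spaces with $2\le\pi(E)<\infty$. However, the Schur property can be strengthened in the whole range, and the expected description is correct for spaces with an unconditional decomposition.

\begin{thm}\label{all}
Suppose that $FBL[E]$ is $\lambda$-projective.
\begin{enumerate}
\item Let $c,\eps>0$, and let $(x_n)$ be a bounded sequence in $E$ with $\norm{x_n-x_m}\ge2c$ for $n\ne m$. Then some subsequence spans a complemented subspace and satisfies
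$$\Big\|\sum_ka_kx_{n_k}\Big\|\ge\Big(\frac c\lambda-\eps\Big)\sum_k|a_k|$$
for all finite sequences of scalars. In particular, $E$ has the strong Schur property.
\item $E$ has the Radon--Nikod\'ym property.
\item If $E$ has an unconditional finite-dimensional decomposition, then $E$ is isomorphic to an $\ell_1$-sum of finite-dimensional spaces.
\end{enumerate}
\end{thm}

Parts (1) and (3) parallel results on twisted sums with $C(K)$-spaces in \cite{KP,CCKY}. The proof of (1) develops the disjoint support argument of \cite[Lemma 2.1]{AMR}, and it also sharpens \cite[Theorem 1.2]{AMR}; see Corollary~\ref{lattices}. As another consequence we obtain a separable Schur space $E$ such that $FBL[E]$ is not $\infty$-projective, whose existence was left open in \cite{AMR}.

\section{Factorization through $\ell_1$-sums of finite-dimensional spaces}\label{secfac}

We start with the first inequality of Theorem~\ref{main}. Recall that the ideal $I_e$ generated by a positive element $e$ of a Banach lattice can be identified with a space $C(K)$, with $e$ corresponding to the constant $1$. We refer to \cite{MN} for this and other standard facts on Banach lattices.

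\begin{lem}\label{cutoff}
Let $Q\colon X\To X/J$ be a quotient map of Banach lattices, $G\subset X$ a finite-dimensional subspace and $\eta>0$. There is a linear map $\varphi\colon G\To X$ such that, for all $x\in G$,
$$Q\varphi x=Qx,\qquad\norm{x-\varphi x}\le\norm x,\qquad\norm{\varphi x}\le\norm{Qx}+\eta\norm x.$$
\end{lem}

\begin{proof}
Take $e\ge0$ with $G\subset I_e=C(K)$, and fix $t>0$. Given $x\in G$, choose $z\in J$ with $\norm{x-z}<\norm{Qx}+t$. Put $k=|z|\wedge|x|\in J\cap I_e$ and $\varphi_x=(1-k/t)^+\in C(K)$. Then $0\le1-\varphi_x\le k/t$, so $1-\varphi_x\in J$. Also,
$$\varphi_x|x|\le|x|-k+te\le|x-z|+te.$$
Let $\varphi$ be multiplication by the minimum of the functions $\varphi_x$, with $x$ in a finite $t$-net of the unit sphere of $G$. The first two assertions follow, and $\norm{\varphi x}\le\norm{Qx}+t(3+\norm e)$ on that sphere. It remains to take $t$ small.
\end{proof}

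\begin{prop}\label{easy}
$\pi(E)\le\fac(E)$ for every Banach space $E$.
\end{prop}

\begin{proof}
Let $S$ be an operator from a finite-dimensional space into $X/J$, and let $\Lambda$ be any linear lifting. Lemma~\ref{cutoff} gives another lifting $\varphi\Lambda$, of norm at most $\norm S+\eta\norm\Lambda$. Working on each summand, we see that operators from an $\ell_1$-sum $Z$ of finite-dimensional spaces into $X/J$ lift with arbitrarily small increase of norm. Now let $\delta=BA$ be a factorization through $Z$. Given $S\colon E\To X/J$, lift $\hat SB$ and compose the lifting with $A$.
\end{proof}

We regard the elements of $FBL(\Gamma)$ as functions on $\ell_\infty(\Gamma)$, and we denote the generators by $d_\gamma(y)=y(\gamma)$. For $A\subset\Gamma$, the formula $P_Af(y)=f(1_Ay)$ defines a contractive projection onto $FBL(A)$, the closed sublattice generated by $\{d_\gamma:\gamma\in A\}$. We have $P_Ff\to f$ along the finite sets $F\subset\Gamma$. For finite $F$, the lattice $FBL(F)$ consists of all continuous positively homogeneous functions on $\mathbb R^F$, and its norm is equivalent to the supremum norm on the unit sphere of $\ell_\infty(F)$ \cite{dPW}.

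The next lemma is a discrete form of Pietsch domination, which was first used in this setting in \cite{ART}.

\begin{lem}\label{dom}
For $f\in FBL(A)$ and $\eta>0$ there is $a\in\ell_1(A)$, $a\ge0$, with $\norm a_1\le\norm f+\eta$ and $|f|\le\sum_\gamma a_\gamma|d_\gamma|$.
\end{lem}

\begin{proof}
Suppose first that $A$ is finite. For $w\in\mathbb R_+^A$ let
$$h(w)=\sup\Big\{\sum_i|f(y_i)| : \sum_i|y_i|\le w\Big\}.$$
This function is finite, nonnegative, positively homogeneous and superadditive, and $h(\mathbf 1)=\norm f$. A supporting functional at $\mathbf 1$ gives $a\ge0$ with $h(w)\le\langle a,w\rangle$ and $\norm a_1=\norm f$. Then $|f(y)|\le h(|y|)\le\langle a,|y|\rangle$. In general, write $f=\sum_kf_k$, where each $f_k$ depends on finitely many coordinates in $A$ and $\sum_k\norm{f_k}\le\norm f+\eta$.
\end{proof}

\begin{lem}\label{interp}
Let $F\subset\Gamma$ be finite and nonempty. There are finite rank operators $\Pi_{F,m}\colon FBL(\Gamma)\To FBL(F)$, $m\in\mathbb N$, that converge pointwise to $P_F$ and satisfy
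$$|f|\le\sum_{\gamma\in\Gamma}a_\gamma|d_\gamma|\quad\Longrightarrow\quad|\Pi_{F,m}f|\le\sum_{\gamma\in F}a_\gamma|d_\gamma|.$$
\end{lem}

\begin{proof}
Let $v$ range over the points of $[-1,1]^F$ with coordinates in $\frac1m\mathbb Z$, extended by zero to $\Gamma$. Put $\psi_v(y)=\prod_{\gamma\in F}(1-m|y(\gamma)-v(\gamma)|)^+$. For $y\in[-1,1]^F$ and $\gamma\in F$,
$$\sum_v\psi_v(y)=1,\qquad\sum_v|v(\gamma)|\psi_v(y)=|y(\gamma)|.$$
Define $\Pi_{F,m}f=\sum_vf(v)\psi_v$ on the unit sphere of $\ell_\infty(F)$, and extend it by positive homogeneity. The first identity and the uniform continuity of $f$ on $[-1,1]^F$ give the convergence. The second identity gives the implication.
\end{proof}

Now let $E\ne\{0\}$ and let $\Gamma$ be a dense subset of its unit sphere. Let $q\colon FBL(\Gamma)\To FBL[E]$ be the contractive lattice homomorphism with $qd_\gamma=\delta_\gamma$. Explicitly, $qf(x^*)=f(x^*|_\Gamma)$. Since $E$ is isometrically a quotient of $\ell_1(\Gamma)$, the rule $\gamma\mapsto d_\gamma+\ker q$ defines a contraction from $E$ into $FBL(\Gamma)/\ker q$. If $FBL[E]$ is $\lambda$-projective, lifting this contraction gives an operator
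\begin{equation}\label{T}
T\colon E\To FBL(\Gamma),\qquad qT=\delta,\qquad\norm T\le\lambda.
\end{equation}

We shall write $\delta$ as a sum of finite rank operators by subtracting, at each step, a small multiple of an approximation of the current remainder. The remainder can be estimated in two ways, and adding the two estimates produces the number $2$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{easy}, only the second inequality remains. Fix $\lambda\in(\pi(E),2)$ and $T$ as in \eqref{T}. Take $M>1/(2-\lambda)$, and then $\eps\in(0,1)$ such that
\begin{equation}\label{M}
1+\lambda(1+2\eps)M\le2M.
\end{equation}

Call $A\subset\Gamma$ \textit{saturated} if $T\gamma\in FBL(A)$ for all $\gamma\in A$. Each $T\gamma$ depends on countably many coordinates, so $\Gamma$ is covered by a well-ordered family $(A_\alpha)$ of nonempty countable saturated sets. For each $\alpha$, choose inductively nonempty finite sets $F_{\alpha,1}\subset F_{\alpha,2}\subset\cdots$ with union $A_\alpha$, and operators $\Pi_{\alpha,n}=\Pi_{F_{\alpha,n},m(\alpha,n)}$, such that
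\begin{equation}\label{approx}
\norm{\Pi_{\alpha,n}T\gamma-T\gamma}\le\eps2^{-n}\qquad(n\ge2,\ \gamma\in F_{\alpha,n-1}).
\end{equation}
Order the pairs $\sigma=(\alpha,n)$ lexicographically, and add a last index $\infty$. We define operators from $E$ into $FBL[E]$ recursively by
$$R_\tau=\delta-\sum_{\sigma<\tau}S_\sigma,\qquad S_\sigma=\eps\,\hat R_\sigma\,q\,\Pi_\sigma T.$$
Each $S_\sigma$ has finite rank. We prove the following assertions by transfinite induction on $\tau$; the first one shows that the recursion makes sense.
\begin{enumerate}[(i)]
\item $\sum_{\sigma<\tau}\norm{S_\sigma x}\le\lambda(1+2\eps)M\norm x$ for all $x\in E$.
\item If $\tau$ follows all the pairs $(\alpha,n)$, $n\in\mathbb N$, then $R_\tau$ vanishes on $A_\alpha$.
\item $\norm{R_\tau}\le M$.
\end{enumerate}
Assume them for all indices below $\tau$. For $\gamma\in\Gamma$ put
$$b(\gamma)=\eps\sum_{\sigma<\tau,\ \gamma\in F_\sigma}\norm{R_\sigma\gamma}.$$
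Let $(\alpha,n_0)$ be the first pair with $\gamma\in F_{\alpha,n_0}$. By (ii), only pairs $(\alpha,n)$ with $n\ge n_0$ contribute to $b(\gamma)$. Write $r_n=\norm{R_{\alpha,n}\gamma}$. If $n>n_0$ and $(\alpha,n)<\tau$, then
$$R_{\alpha,n+1}\gamma=(1-\eps)R_{\alpha,n}\gamma-\eps\hat R_{\alpha,n}\,q(\Pi_{\alpha,n}T\gamma-T\gamma),$$
so \eqref{approx} gives $r_{n+1}+\eps r_n\le r_n+\eps^22^{-n}M$. Summing these inequalities and using $r_{n_0},r_{n_0+1}\le M$, we get
\begin{equation}\label{tel}
r_{n+1}+\eps\sum_{l=n_0}^nr_l\le(1+2\eps)M\qquad(n>n_0,\ (\alpha,n)<\tau).
\end{equation}
If $\tau\le(\alpha,n_0+1)$, then $b(\gamma)\le\eps M$. So $b(\gamma)\le(1+2\eps)M$ in all cases.

Given $x\in E$ and $\eta>0$, Lemma~\ref{dom} provides $a\ge0$ with $|Tx|\le\sum a_\gamma|d_\gamma|$ and $\norm a_1\le\lambda\norm x+\eta$. The lattice homomorphism $\hat R_\sigma q$ sends $d_\gamma$ to $R_\sigma\gamma$. Hence Lemma~\ref{interp} gives
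\begin{equation}\label{S}
\norm{S_\sigma x}\le\eps\sum_{\gamma\in F_\sigma}a_\gamma\norm{R_\sigma\gamma},\qquad\sum_{\sigma<\tau}\norm{S_\sigma x}\le\sum_\gamma a_\gamma b(\gamma).
\end{equation}
This proves (i), and $R_\tau$ is a well defined bounded operator.

For (ii), it is enough to consider $\gamma\in A_\alpha$ where $\alpha$ is the first index of a set containing $\gamma$, and $\tau$ follows all the pairs $(\alpha,n)$. By \eqref{tel}, $r_n\to0$. So the sum of the vectors $S_{\beta,n}\gamma$ over $\beta\le\alpha$ and $n\in\mathbb N$ is $\delta_\gamma$. If $\sigma=(\beta,n)<\tau$ and $\beta>\alpha$, then $R_\sigma$ vanishes on $A_\alpha$. Since $T\gamma\in FBL(A_\alpha)$, we can apply \eqref{S} to $x=\gamma$ with $a$ supported on $A_\alpha$, and we get $S_\sigma\gamma=0$. Thus $R_\tau\gamma=0$.

For (iii), put $N=\max\{\norm{R_\tau},M\}$. We claim that
$$\norm{R_\tau\gamma}+b(\gamma)\le N+2\eps M\qquad(\gamma\in\Gamma).$$
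If $\tau\le(\alpha,n_0+1)$, this follows from $b(\gamma)\le\eps M$. If $\tau=(\alpha,n+1)$ with $n>n_0$, it follows from \eqref{tel}. In the remaining case $R_\tau\gamma=0$. Now take $x$ and $a$ as before. The definition of $R_\tau$ and the identity $R_\tau x=\hat R_\tau qTx$ give, respectively,
$$\norm{R_\tau x}\le\norm x+\sum_\gamma a_\gamma b(\gamma),\qquad\norm{R_\tau x}\le\sum_\gamma a_\gamma\norm{R_\tau\gamma}.$$
Adding them and letting $\eta\to0$, we obtain $2\norm{R_\tau}\le1+\lambda(N+2\eps M)$. If $\norm{R_\tau}>M$, this reads $(2-\lambda)\norm{R_\tau}\le1+2\lambda\eps M$. By \eqref{M}, the right-hand side is at most $(2-\lambda)M$, a contradiction. The induction is complete.

By (ii), $R_\infty=0$. By (i) and \eqref{M}, for all $x\in E$,
$$\delta_x=\sum_\sigma S_\sigma x,\qquad\sum_\sigma\norm{S_\sigma x}\le(2M-1)\norm x.$$
Let $Z$ be the $\ell_1$-sum of the spaces $S_\sigma(E)$, let $Ax=(S_\sigma x)_\sigma$, and let $B\colon Z\To FBL[E]$ be the summation map. This shows that $\fac(E)\le2M-1$. Finally, let $M$ decrease to $1/(2-\lambda)$ and $\lambda$ decrease to $\pi(E)$.
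\end{proof}

\section{Optimality of the constant and of the threshold}\label{secsharp}

Throughout this section, $\lambda>1$ is fixed and $\theta=1-1/\lambda$. The construction is modelled on the iterated push-outs of J.~Bourgain and G.~Pisier \cite{BP}, with pieces of free Banach lattices in place of the spaces $\ell_\infty^n$.

We define finite-dimensional spaces $E_1\subset E_2\subset\cdots$, starting with $E_1=\ell_1^2$. Given $E_n$, we choose a finite-dimensional subspace $H_n\subset FBL[E_n]$ that contains $\delta(E_n)$. Let $E_{n+1}$ be a copy of the vector space $H_n$, and let $\iota_n\colon H_n\To E_{n+1}$ be the identification. We identify $x\in E_n$ with $\iota_n\delta_x$, and we norm $E_{n+1}$ by
\begin{equation}\label{ball}
B_{E_{n+1}}=\operatorname{conv}\big(B_{E_n}\cup\theta\,\iota_n(B_{H_n})\big).
\end{equation}
Then $\iota_n^{-1}\colon E_{n+1}\To FBL[E_n]$ is a contraction that extends $\delta$. In particular, the inclusion $E_n\subset E_{n+1}$ is isometric. Let $E$ be the completion of $\bigcup_nE_n$.

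Restriction of functionals gives contractive maps $FBL[E_n]\To FBL[E_{n+1}]$. They have contractive left inverses, namely the lattice extensions of the maps $\iota_n^{-1}$. Composing these left inverses, we obtain for each $k$ a contraction $E\To FBL[E_k]$ that extends $\delta|_{E_k}$. Thus the separable lattices $FBL[E_k]$ form an increasing sequence of isometric sublattices of $FBL[E]$, with dense union.

We now specify $H_n$. Once $E_k$ has been constructed, fix a dense sequence $(h_{k,l})_l$ in $FBL[E_k]$. Let $H_n$ be spanned by $\delta(E_n)$, $H_{n-1}$ and the $h_{k,l}$ with $k,l\le n$, where $H_0=\{0\}$. Then $V=\bigcup_nH_n$ is a dense subspace of $FBL[E]$ of countable dimension, and
\begin{equation}\label{iota}
\norm{\iota_nh}\le\norm h/\theta\quad(h\in H_n),\qquad\iota_n\delta_x=x\quad(x\in E_n).
\end{equation}

\begin{lem}\label{upper}
$\pi(E)\le\lambda$.
\end{lem}

\begin{proof}
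Let $S\colon E\To X/J$ be a contraction and $\eps>0$. We construct liftings $L_n\colon E_n\To X$ of $S|_{E_n}$ such that $\norm{L_1}\le\lambda$ and
$$\norm{L_{n+1}|_{E_n}-L_n}\le\eps2^{-n},\qquad\norm{L_{n+1}}\le\max\{\lambda,\norm{L_n}\}+\eps2^{-n}.$$
They converge on each $E_k$ and define a lifting of $S$ of norm at most $\lambda+\eps$.

Proposition~\ref{easy} provides $L_1$. Given $L_n$, put $L'=\hat L_n\iota_n^{-1}$, which extends $L_n$ to $E_{n+1}$. Let $\Lambda$ be any linear lifting of $S|_{E_{n+1}}$. Apply Lemma~\ref{cutoff} to the sum of the ranges of $L'$ and $\Lambda$, and set
$$L_{n+1}=(I-\varphi)L'+\varphi\Lambda.$$
This lifts $S|_{E_{n+1}}$. On $E_n$ we have $L_{n+1}-L_n=\varphi(\Lambda-L_n)$. Since $\Lambda-L_n$ takes values in $J$, this difference has norm at most $\eta\norm{\Lambda|_{E_n}-L_n}$. For $w\in\theta\,\iota_n(B_{H_n})$ we have
$$\norm{L_{n+1}w}\le\theta\norm{L_n}+1+\eta\norm\Lambda.$$
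As $\theta C+1\le C$ for $C\ge\lambda$, both required estimates follow from \eqref{ball} when $\eta$ is small.
\end{proof}

We turn to the lower estimates. From now on, $B_{E^*}$ carries the weak$^*$ topology. For $x^*,y^*\in E^*$ define a positive functional on $FBL[E]$ by
$$\omega_{x^*,y^*}(f)=\tfrac12\big(f(x^*+y^*)+f(x^*-y^*)\big).$$
The identity $\frac12(|s+t|+|s-t|)=\max\{|s|,|t|\}$ gives
\begin{equation}\label{omega}
\omega_{x^*,y^*}(|\delta_x|)=\max\{|x^*(x)|,|y^*(x)|\},\qquad\norm{\omega_{x^*,y^*}}\le\max\{\norm{x^*},\norm{y^*}\}.
\end{equation}

\begin{lem}\label{generic}
Let $n_1<n_2<\cdots$, $h\in V$ and $\norm{y^*}\le1/\theta$. For large $m$ put $\jmath_mh=\frac1m\sum_{l=m+1}^{2m}\iota_{n_l}h$. Then
\begin{equation}\label{gen}
\liminf_m|x^*(\jmath_mh)-\omega_{x^*,y^*}(h)|=0
\end{equation}
for all $x^*$ in a comeagre subset of $B_{E^*}$.
\end{lem}

\begin{proof}
Given $m_0$ and $\eta>0$, the set of $x^*\in B_{E^*}$ for which the expression in \eqref{gen} is less than $\eta$ for some $m\ge m_0$ is open. It is enough to check that it is dense.

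Fix $x^*\in B_{E^*}$ and any $k$ with $h\in H_k$. Define $z^*=x^*$ on $E_k$, and then inductively on $E_{n+1}$, $n\ge k$, by
$$z^*(\iota_nf)=\omega_{z^*,y^*}(f)\qquad(f\in H_n).$$
The right-hand side depends only on $z^*|_{E_n}$, and it equals $z^*(x)$ when $f=\delta_x$. By \eqref{ball} and \eqref{omega}, each extension has norm at most $1$. So $z^*\in B_{E^*}$ agrees with $x^*$ on $E_k$, and $z^*(\jmath_mh)=\omega_{z^*,y^*}(h)$ for all large $m$. Since $k$ can be arbitrarily large, density follows.
\end{proof}

It is convenient to regard functionals on $FBL[E]$ as measures. Let $(x_k)$ be dense in $B_E$ and put $u=\sum_k2^{-k}|\delta_{x_k}|$. The ideal $I_u=C(K)$ is dense in $FBL[E]$. Each $\mu\in FBL[E]^*$ restricts to a Radon measure on $K$, and restriction commutes with the modulus. We write $\mu\ll\nu$ for absolute continuity of these measures.

For $\nu\ge0$, the natural map $I_u\To L_1(\nu)$ extends to a lattice homomorphism $f\mapsto\tilde f$ on $FBL[E]$, of norm $\norm\nu$. By the universal property, this is also the norm of its composition with $\delta$. Taking $\nu=|\mu|$, we get
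\begin{equation}\label{dualnorm}
\norm\mu=\sup_{\norm x=1}|\mu|(|\delta_x|)\qquad(\mu\in FBL[E]^*).
\end{equation}
If $\mu\ll\nu$ has density $g$, then
\begin{equation}\label{density}
|\mu|(|f|)=\int|g\tilde f|\,d\nu,\qquad\mu(f)=\int g\tilde f\,d\nu\qquad(f\in FBL[E]).
\end{equation}
For $f\ge0$ this follows by monotone convergence, since $f\wedge mu\to f$ in norm, and the general case follows by linearity.

\begin{lem}\label{control}
Let $W\colon FBL[E]\To Y$ be an operator such that $W[-u,u]$ is relatively weakly compact. Then there is a positive $\nu\in FBL[E]^*$ with $W^*y^*\ll\nu$ for all $y^*\in Y^*$. The hypothesis holds whenever $Y$ contains no copy of $c_0$.
\end{lem}

\begin{proof}
We may assume that $Y$ is separable. The restriction of $W$ to $C(K)$ is weakly compact, so its adjoint is weak$^*$-to-weak continuous. The image of the compact metrizable set $B_{Y^*}$ in $M(K)$ is therefore weakly separable, and hence norm separable. Choose $y_k^*\in B_{Y^*}$ whose images are dense in it, and put $\nu=\sum_k2^{-k}|W^*y_k^*|$. The last assertion is Pe\l czy\'nski's theorem that every operator from $C(K)$ into a space without copies of $c_0$ is weakly compact \cite[Chapter VI]{DU}.
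\end{proof}

\begin{defn}
A real number $D$ is \textit{admissible} if there are a positive $\nu\in FBL[E]^*$ and a comeagre set $\Omega\subset B_{E^*}$ such that each $x^*\in\Omega$ has the form $\mu\circ\delta$, with $\mu\in FBL[E]^*$, $\mu\ll\nu$ and $\norm\mu\le D$.
\end{defn}

The key point is that admissible numbers can be improved. The reflection $2\mu'-\omega$ below plays a role similar to that of the operators $I-2T$ in the work of P.~G.~Casazza and N.~J.~Kalton on unconditional approximation \cite{CK}. We use Koml\'os' theorem \cite{Kom}: a bounded sequence in $L_1$ of a finite measure has a subsequence all of whose further subsequences are Ces\`aro convergent almost everywhere to one integrable function.

\begin{lem}\label{improve}
If $D$ is admissible, then so is $(D-1)/(2\theta)$.
\end{lem}

\begin{proof}
Let $\nu$ and $\Omega$ witness that $D$ is admissible, and define $S\colon E\To L_1(\nu)$ by $Sx=\widetilde{\delta_x}$. Apply Koml\'os' theorem to the sequences $(S\iota_nh)_n$, and diagonalize over a countable basis of $V$. We obtain $n_1<n_2<\cdots$ such that, in the notation of Lemma~\ref{generic},
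$$Wh=\lim_mS\jmath_mh$$
exists almost everywhere for each $h\in V$. The map $W$ is linear. By \eqref{iota} and Fatou's lemma, it extends to an operator $W\colon FBL[E]\To L_1(\nu)$ with $W\delta=S$. Let $\nu'$ be given by Lemma~\ref{control} for this operator.

Let $\Omega'$ consist of the nonzero $x^*\in\Omega$ that satisfy \eqref{gen} for all $h$ in a fixed countable dense subset of $V$ and all $y^*$ in a fixed countable weak$^*$ dense subset of $\theta^{-1}B_{E^*}$. This set is comeagre. We show that $\nu'$ and $\Omega'$ have the required property.

Fix $x^*\in\Omega'$, a corresponding $\mu$, and its density $g$ with respect to $\nu$. For $h\in V$, the functions $v_m=g\,S\jmath_mh$ converge almost everywhere to $v=g\,Wh$. By \eqref{iota} and \eqref{density},
\begin{equation}\label{vm}
\norm{v_m}_1\le\frac D\theta\norm h,\qquad\int v_m\,d\nu=x^*(\jmath_mh).
\end{equation}
Fatou's lemma gives $\int|g\,Wf|\,d\nu\le D\norm f/\theta$, first for $f\in V$ and then for all $f\in FBL[E]$. Hence
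$$\mu'(f)=\int g\,Wf\,d\nu$$
defines a bounded functional with $\mu'\circ\delta=x^*$.

We check that $\mu'\ll\nu'$. The functionals $\mu_k=W^*(g1_{\{k\le|g|<k+1\}})$, $k\ge0$, satisfy $\mu_k\ll\nu'$ and
$$\sum_k|\mu_k(f)|\le\frac D\theta\norm f,\qquad\sum_k\mu_k(f)=\mu'(f).$$
So they form a weakly unconditionally Cauchy series in $M(K)$. This space contains no copy of $c_0$, so the series converges there in norm, and $\mu'\ll\nu'$.

It remains to estimate $\norm{\mu'}$. Since $\big||v_m|-|v_m-v|\big|\le|v|$, dominated convergence gives $\norm{v_m}_1-\norm{v_m-v}_1\to\norm v_1$. With \eqref{vm}, this yields
$$|2\mu'(h)-x^*(\jmath_mh)|\le\norm v_1+\norm{v_m-v}_1\le\frac D\theta\norm h+o(1).$$
We now use \eqref{gen}, followed by continuity in $h$ and weak$^*$ continuity in $y^*$, to obtain
\begin{equation}\label{reflect}
\norm{2\mu'-\omega_{x^*,y^*}}\le D/\theta\qquad\text{whenever }\norm{y^*}\le1/\theta.
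\end{equation}

Fix a unit vector $x\in E$ and $\eta>0$. Choose $y^*\in\theta^{-1}B_{E^*}$, linearly independent of $x^*$, with $y^*(x)>1/\theta-\eta$. Evaluation at a nonzero element of $E^*$ is a nonzero lattice homomorphism on $FBL[E]$, so it corresponds to a point mass on $K$. Elements on different rays correspond to different points of $K$, because $I_u$ is dense. The functionals $x^*\pm ty^*$, $0<t\le1$, lie on different rays, and $\mu'$ has at most countably many point masses. Therefore $\omega_{x^*,ty^*}$ and $\mu'$ are mutually singular for all but countably many $t$. For such $t$,
$$|2\mu'-\omega_{x^*,ty^*}|=2|\mu'|+\omega_{x^*,ty^*}.$$
Evaluating at $|\delta_x|$ and using \eqref{omega} and \eqref{reflect}, we get
$$2|\mu'|(|\delta_x|)+t(1/\theta-\eta)\le D/\theta.$$
Let $t\to1$ and $\eta\to0$. By \eqref{dualnorm}, $\norm{\mu'}\le(D-1)/(2\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
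By Lemma~\ref{upper}, $\pi(E)\le\lambda$. Suppose that admissible numbers exist, and let $D_0\ge0$ be their infimum. Lemma~\ref{improve} gives $D_0\le(D_0-1)/(2\theta)$, that is, $(1-2\theta)D_0\ge1$. Since $1-2\theta=(2-\lambda)/\lambda$, we conclude that
\begin{equation}\label{D0}
\lambda<2\qquad\text{and}\qquad D_0\ge\frac\lambda{2-\lambda}.
\end{equation}

Let $j\colon E\To Y$ be an isomorphic embedding, and suppose that $j=W\delta$ for an operator $W$ as in Lemma~\ref{control}. Each $x^*\in B_{E^*}$ equals $j^*y^*=(W^*y^*)\circ\delta$ for some $y^*$ with $\norm{y^*}\le\|j^{-1}\|$. So $\norm W\|j^{-1}\|$ is admissible.

If $Y$ is an order continuous Banach lattice, its order intervals are weakly compact, and we may take $W=\hat\jmath$, which has norm $\norm j$. If $Y$ is a separable dual, it contains no copy of $c_0$. In this case we define $Wh$, for $h\in V$, as the weak$^*$ limit of $j\iota_nh$ along a fixed free ultrafilter, and we extend $W$ by \eqref{iota}. The assertions about embeddings now follow from \eqref{D0}.

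An $\ell_1$-sum of finite-dimensional spaces embeds, with distortion arbitrarily close to $1$, into an $\ell_1$-sum of spaces $\ell_\infty^m$. The latter is an order continuous lattice. Hence $\fac(E)\ge\lambda/(2-\lambda)$ if $\lambda<2$, and $\fac(E)=\infty$ if $\lambda\ge2$. The remaining assertions follow from Theorem~\ref{main} and $\pi(E)\le\lambda$.
\end{proof}

\section{Strong Schur property for an arbitrary projectivity constant}

The following criterion is a variant of \cite[Lemma 2.1]{AMR} that does not assume pointwise convergence of the functions and that also produces a projection.

\begin{lem}\label{l1}
Let $X$ be a Banach space, $T\colon X\To FBL(\Gamma)$ an operator with $\norm T\le\lambda$, $(x_n)$ a bounded sequence in $X$ and $c>0$. Suppose that, for each finite $F\subset\Gamma$ and $\eta>0$, there are arbitrarily large $n$ and points $y\in[-1,1]^\Gamma$ with $|y|\le\eta$ on $F$ and $Tx_n(y)>c-\eta$. Then, for each $\eps>0$, some subsequence spans a complemented subspace and satisfies
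$$\Big\|\sum_ka_kx_{n_k}\Big\|\ge\Big(\frac c\lambda-\eps\Big)\sum_k|a_k|.$$
\end{lem}

\begin{proof}
Fix $0<\eta<c/2$ and put $F_0=\emptyset$. Since $P_Ff\to f$, we can choose inductively $n_k$, increasing finite sets $F_k$, and points $y_k\in[-1,1]^\Gamma$ supported on $F_k$, such that
$$|y_k|\le\eta2^{-k}\text{ on }F_{k-1},\qquad Tx_{n_k}(y_k)>c-\eta.$$
Then $\sum_k|y_k|\le1+\eta$ on $\Gamma$, so $\sum_k|f(y_k)|\le(1+\eta)\norm f$ for all $f\in FBL(\Gamma)$. Apply Rosenthal's lemma \cite[Chapter I]{DU} to the bounded sequence of vectors $(Tx_{n_k}(y_l))_l\in\ell_1$. After passing to a subsequence in both indices, we have $\sum_{l\ne k}|Tx_{n_k}(y_l)|\le\eta$ for all $k$.

Define $U\colon X\To\ell_1$ by $Ux=(Tx(y_l))_l$, and $R\colon\ell_1\To X$ by $Re_k=x_{n_k}$. Then $\norm U\le(1+\eta)\lambda$, and $UR$ is within $\eta$ of a diagonal operator with entries greater than $c-\eta$. So $UR$ is invertible and $\|(UR)^{-1}\|\le1/(c-2\eta)$. This gives the estimate for small $\eta$, and $R(UR)^{-1}U$ is the required projection.
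\end{proof}

\begin{cor}\label{lattices}
Let $X$ be a $\lambda$-projective Banach lattice and $(u_n)$ a bounded sequence in $X$. Suppose that a lattice homomorphism $S\colon X\To c_0$ maps $(u_n)$ onto the unit vector basis. Then, for each $\eps>0$, some subsequence spans a complemented subspace and satisfies a lower $\ell_1$-estimate with constant $1/(\lambda\norm S)-\eps$.
\end{cor}

\begin{proof}
Let $\Gamma$ be the unit sphere of $X$. The lattice quotient map $p\colon FBL(\Gamma)\To X$, $pd_\gamma=\gamma$, has a right inverse $T$ of norm at most $\lambda$. The points $y_n(\gamma)=(S\gamma)_n/\norm S$ of $[-1,1]^\Gamma$ tend to zero coordinatewise. We have $f(y_n)=(Spf)_n/\norm S$, because both sides are lattice homomorphisms in $f$ that agree on the generators. Thus $Tu_n(y_n)=1/\norm S$, and Lemma~\ref{l1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $T$ be as in \eqref{T}, so that $Tx(x^*|_\Gamma)=x^*(x)$. For finite $F\subset\Gamma$, let $E_F$ be its linear span in $E$.

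(1) Bounded subsets of $E_F$ are relatively compact, so the separation hypothesis implies $\limsup_n\dist(x_n,E_F)\ge c$. By the Hahn--Banach theorem, for each $\eta>0$ there are arbitrarily large $n$ and functionals $x^*\in B_{E^*}$ that vanish on $F$ and satisfy $x^*(x_n)>c-\eta$. Apply Lemma~\ref{l1}.

(2) Let $y_1,\dots,y_n$ be supported on $F$, with $\sum_i|y_i|\le1$. We may add to this family the point $x^*|_\Gamma$, for any $x^*\in B_{E^*}$ that vanishes on $F$, and the sum of the moduli is still at most $1$. The formula for the norm gives
\begin{equation}\label{slack}
\norm{P_FTx}+\dist(x,E_F)\le\norm{Tx}\qquad(x\in E).
\end{equation}
It is enough to show that every uniformly bounded $E$-valued martingale $(M_n)$ converges in $L_1(E)$ \cite[Chapter V]{DU}. Let $s=\sup_n\mathbb E\norm{TM_n}$ and $\eps>0$. Choose $n_0$, and then $F$, so that $\mathbb E\norm{P_FTM_{n_0}}>s-\eps$. The sequence $\mathbb E\norm{P_FTM_n}$ is nondecreasing, so \eqref{slack} gives $\mathbb E\dist(M_n,E_F)<\eps$ for $n\ge n_0$.

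Choose $x_1^*,\dots,x_r^*\in B_{E^*}$ with $\norm x\le2\max_i|x_i^*(x)|$ on $E_F$. Then
$$\norm x\le2\max_i|x_i^*(x)|+3\dist(x,E_F)\qquad(x\in E).$$
The scalar martingales $x_i^*(M_n)$ converge in $L_1$, so $\limsup_{n,m}\mathbb E\norm{M_n-M_m}\le6\eps$. Thus $(M_n)$ is Cauchy.

(3) After renorming, which only changes $\lambda$, we may assume that the decomposition $(G_n)$ is $1$-unconditional. We may also assume that $E$ is infinite-dimensional. Take $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ to consist of finitely supported vectors, and write $\Gamma_N=\{\gamma_1,\dots,\gamma_N\}$. Choose alternately strictly increasing sequences $(n_k)$ and $(N_k)$ such that
$$\|P_{\Gamma_{N_k}}Tx-Tx\|\le\tfrac12\norm x\quad(x\in G_1+\dots+G_{n_k}),\qquad\Gamma_{N_k}\subset G_1+\dots+G_{n_{k+1}}.$$
Put $n_0=N_0=N_{-1}=0$ and $B_k=G_{n_{k-1}+1}+\dots+G_{n_k}$.

Consider a finite sum $x=\sum_kx_k$ with $x_k\in B_k$. Choose $x_k^*\in B_{E^*}$ that norms $x_k$ and vanishes on the other blocks. Let $y_k$ be the restriction of $x_k^*$ to $\Gamma_{N_k}$, extended by zero. Then $Tx_k(y_k)\ge\norm{x_k}/2$. Also, $y_k$ is supported on $\Gamma_{N_k}\setminus\Gamma_{N_{k-2}}$, so $\sum_k|y_k|\le2$. Averaging over independent signs $\eps_k$, we get
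$$\frac12\sum_k\norm{x_k}\le\sum_kTx_k(y_k)=\mathbb E\sum_k\eps_k\,T\Big(\sum_l\eps_lx_l\Big)(y_k)\le2\lambda\norm x.$$
Hence $E$ is isomorphic to the $\ell_1$-sum of the spaces $B_k$.
\end{proof}

\begin{cor}\label{schur}
There is a separable Banach space $E$ with the Schur property such that $FBL[E]$ is not $\infty$-projective.
\end{cor}

\begin{proof}
Let $X_m$ be $\ell_1$ with the norm $\max\{\norm x_\infty,\norm x_1/m\}$, and let $E$ be the $\ell_1$-sum of the spaces $X_m$. It has the Schur property because each summand does. The unit vectors of $X_m$ are $1$-separated, and any $m$ of them add up to a vector of norm $1$. By Theorem~\ref{all}(1), $\pi(E)\ge m/2$ for every $m$.
\end{proof}

\section{Problems}

We first record what the results above say about the problems in \cite{AMR}. The proof of Corollary~\ref{schur} gives $m/2\le\pi(X_m)<\infty$. So $FBL[X_3]$ is a renorming of $FBL[\ell_1]$ that is not $1^+$-projective, as requested in Problem~1 there. By Proposition~\ref{easy}, the Schur space $(\bigoplus_n\ell_\infty^n)_{\ell_1}$ has projectivity constant $1$. It has no finite cotype, so it is not isomorphic to any $\ell_1(\Gamma)$, and this answers Problem~3 there.

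The range $2\le\pi(E)<\infty$ is not fully understood. The argument of Proposition~\ref{easy} shows that $\pi(E)<\infty$ whenever $\delta\colon E\To FBL[E]$ factors through a space with finite projectivity constant. The spaces of Section~\ref{secsharp} are natural candidates to replace the $\ell_1$-sums.

\begin{prob}
Let $E$ be separable with $\pi(E)<\infty$. Does $\delta\colon E\To FBL[E]$ factor through one of the spaces constructed in Section~\ref{secsharp}?
\end{prob}

Our examples with $\pi(E)<\infty$ and $\fac(E)=\infty$ already fail to embed into an $\ell_1$-sum of finite-dimensional spaces. We do not know whether this is the only obstruction.

\begin{prob}
If $E$ is a subspace of an $\ell_1$-sum of finite-dimensional spaces and $\pi(E)<\infty$, must $\fac(E)$ be finite?
\end{prob}

\end{document}
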